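\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\D{\mathbb{D}}
\def\W{\mathcal{W}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Highest weights and maximal rank isotropy]
{Highest weights and the equivariant K-theory of actions with
maximal rank isotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a compact connected Lie group such that $\pi_1(G)$ has no
torsion, and let $X$ be a compact $G$--space whose isotropy groups are
connected and of maximal rank. We give a short proof of the theorem of
Adem and G\'omez that $K_G^*(X)\otimes\Q$ is free over $R(G)\otimes\Q$,
and of their criterion for $K_G^*(X)$ to be free over $R(G)$. After
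restricting to the fixed points of a maximal torus, we write down a
basis of orbit sums and verify it by comparing highest weights. The
theorems of Quillen--Suslin--Swan, Pittie--Steinberg and Hodgkin are
not used.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a compact connected Lie group such that $\pi_1(G)$ has no
torsion. We fix a maximal torus $T$ and write $W$ for the Weyl group;
these hypotheses and notation are kept throughout. A $G$--space $X$ has
\textsl{connected maximal rank isotropy} if each group $G_x$ is
connected and contains a conjugate of $T$. Examples include $G$ itself
and the spaces of commuting tuples of unitary matrices, under
conjugation. The purpose of this article is to give an elementary proof
of the two main results of Adem and G\'omez \cite{AG} on the complex
equivariant $K$--theory of such spaces. The first one is rational.

\begin{theorem}\label{main1}
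If $X$ is a compact Hausdorff $G$--space with connected maximal rank
isotropy, then there is an isomorphism of $\Z/2$--graded
$R(G)\otimes\Q$--modules
\[
K_G^*(X)\otimes\Q\;\cong\; R(G)\otimes K^*(X^T)\otimes\Q .
\]
In particular, if $X$ is a compact $G$--CW complex, or more generally
if $X^T$ is homotopy equivalent to a finite CW complex, then
$K_G^*(X)\otimes\Q$ is free of rank $\sum_i\dim_\Q H^i(X^T;\Q)$.
\end{theorem}

The case of a compact $G$--CW complex is \cite[Theorem 1.1]{AG}. Our
proof makes no use of cells, which accounts for the more general
statement.

\medskip

The second result is integral and needs a definition. Fix a system
$\Phi^+$ of positive roots. For a subgroup $U\subset W$ generated by
reflections put
\[
\Phi_U^+=\{\beta\in\Phi^+ \mid s_\beta\in U\},\qquad
U^\ell=\{w\in W\mid w\Phi_U^+\subset\Phi^+\}.
\]
Following \cite{AG}, a family $\W$ of such subgroups has the
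\textsl{coset intersection property} if any two members $U_1,U_2$ lie in
a member $U_3$ with $U_3^\ell=U_1^\ell\cap U_2^\ell$.

\begin{theorem}\label{main2}
Let $X$ be a compact $G$--CW complex with connected maximal rank
isotropy such that $H^*(X^T;\Z)$ has no torsion. Suppose that, for some
$W$--CW structure on $X^T$, a subcomplex $K$ of the underlying CW complex
meets each $W$--orbit in exactly one point, and that the isotropy groups
$W_\sigma$ of the cells of $K$ belong to a family $\W$ with the coset
intersection property. Then the $R(G)$--module $K_G^*(X)$ is free of rank
$\sum_i\operatorname{rank}_\Z H^i(X^T;\Z)$.
\end{theorem}

This is \cite[Theorem 1.6]{AG}. The wording there asks for uniqueness of
the element $w$ with $wx\in K$. We only ask for uniqueness of the point
$wx$, which is the weaker condition used in the proof and examples of
that paper.

\medskip

The proof of Theorem \ref{main1} has three steps. First, restriction to
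$X^T$ identifies $K_G^*(X)\otimes\Q$ with $(R(T)\otimes V)^W$, where
$V=K^*(X^T)\otimes\Q$. Second, $V$ has a basis which contains a basis of
the fixed space of each simple reflection. Third, for $b$ in this basis
let $\lambda_b$ be the sum of the fundamental weights of the simple
reflections that move $b$. Then the orbit sums of the elements
$e^{\lambda_b}\otimes b$ form a basis over $R(G)\otimes\Q$, as one sees
from their highest terms. The same construction applied to $\Z[W]$ leads
to Theorem \ref{main2}.

\medskip

In \cite{AG} both theorems come from the collapse of the skeletal
spectral sequence, by a rank count that uses Hodgkin's spectral sequence
and the localization theorem. The rational $E_2$--term is projective by
Pittie's theorem \cite{Pittie}, and free by Swan's extension \cite{Swan}
of the Quillen--Suslin theorem; its rank is found by Galois theory. The
integral $E_2$--term is treated by comparing Steinberg's bases
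\cite{Steinberg} for different reflection subgroups. Of all this we keep
only the skeletal spectral sequence and the idea of a rank count, and
only for Theorem \ref{main2}. Our other inputs are the formal properties
of $K_G^*$, the slice theorem, and textbook facts on maximal tori and
Weyl groups.

\medskip

Each step has precedents. The first is the $K$--theoretic form of Baird's
isomorphism $H_G^*(X)\cong H_T^*(X^T)^W$ in characteristic zero
\cite[\S3]{Baird}; see \cite{GR} and \cite{Fok} for the related
equivariant formality of these actions. The second is a version of
Solomon's decomposition of $\Q[W]$ \cite{Solomon}. We obtain it from the
basis of coset sums in \cite[Lemma 3.1]{DDJO}, which we extend to double
cosets using the partition of $W$ in \cite[\S3]{AG}. In the third, the
weights $\lambda_b$ are modelled on those of Steinberg, and the
triangularity argument is the classical one for $R(T)^W$
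\cite[VI, \S3]{Bourbaki}; Garsia and Stanton \cite{GS} treated $R(T)$ in
a similar spirit. Replacing the Quillen--Suslin theorem by a well chosen
basis also has a parallel in Baumann's constructive proof \cite{Baumann}
of Richardson's freeness theorem \cite{Richardson} for the conjugating
representation.

\medskip

Sections \ref{restriction}, \ref{Weyl} and \ref{ring} carry out the
three steps in order. The two theorems are deduced in Section
\ref{Ktheory}.

\section{Restriction to the fixed--point set}\label{restriction}

Let $\Lambda$ be the character lattice of $T$, so that $R(T)$ has the
basis $\{e^\lambda\}_{\lambda\in\Lambda}$. If $H\supset T$ is a closed
connected subgroup with Weyl group $W_H$, then restriction is an
isomorphism $R(H)\cong R(T)^{W_H}$ \cite[VI.2.1]{BtD}. For a $W$--module
$V$ we consider the $R(G)$--module
\[
M(V)=(R(T)\otimes V)^W ,
\]
where $W$ acts diagonally. The functor $M$ commutes with direct limits
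and with $-\otimes\Q$, and it is exact on $\Q[W]$--modules.

Spaces are locally compact Hausdorff, and $K$--theory is $\Z/2$--graded
and has compact supports. We use three facts from \cite[\S2]{Segal}.
\begin{itemize}
\item[(K1)] An invariant open set $O\subset X$ gives a six term exact
sequence relating $K_G^*(O)$, $K_G^*(X)$ and $K_G^*(X\setminus O)$.
\item[(K2)] For a chain of invariant open sets,
$K_G^*(\bigcup O_i)=\varinjlim K_G^*(O_i)$.
\item[(K3)] If $H\subset G$ is closed and the action on $Z$ is trivial,
then $K_G^*(G/H\times Z)\cong K_H^*(Z)\cong R(H)\otimes K^*(Z)$.
\end{itemize}

Consider the restriction $K_G^*(X)\to K_T^*(X^T)=R(T)\otimes K^*(X^T)$.
For compact $X$ it sends a $G$--bundle $E$ to
$\sum e^\lambda\otimes[E_\lambda]$, where the $E_\lambda$ are the weight
subbundles of $E$ over $X^T$. This sum is $W$--invariant, because a
representative of $w\in W$ carries $E_\lambda$ to $E_{w\lambda}$. The
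same then holds for any $X$ and in both degrees, by passing to the one
point compactifications of $X$ and $X\times\R$. We obtain a natural
$R(G)$--linear map
\[
\rho_X\colon K_G^*(X)\longrightarrow M(K^*(X^T)),
\]
which commutes with the maps in (K1) and (K2).

\begin{lemma}\label{orbit}
Let $X=G/H\times Z$, where $H\supset T$ is closed and connected and the
action on $Z$ is trivial. Then $X^T=W/W_H\times Z$ and $\rho_X$ is an
isomorphism.
\end{lemma}

\begin{proof}
If $T$ fixes $gH$, then $g^{-1}Tg$ is a maximal torus of $H$. It is
conjugate to $T$ in $H$, so $gH$ meets $N_G(T)$. Hence $(G/H)^T=W/W_H$.
Restriction to $\{H\}\times Z$ now identifies $M(K^*(X^T))$ with
$(R(T)\otimes K^*(Z))^{W_H}$. This equals $R(T)^{W_H}\otimes K^*(Z)$,
since $W_H$ permutes a basis of $R(T)$ and acts trivially on $K^*(Z)$.
Under (K3), the map $\rho_X$ becomes the isomorphism
$R(H)\to R(T)^{W_H}$ tensored with $K^*(Z)$.
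\end{proof}

\begin{theorem}\label{fixed}
If $X$ is compact and has connected maximal rank isotropy, then
$\rho_X\otimes\Q$ is an isomorphism.
\end{theorem}

\begin{proof}
Call an invariant open set $O$ good if $\rho_O\otimes\Q$ is an
isomorphism. By (K2) and Zorn's lemma there is a maximal good set $O$.
Suppose that $O\neq X$, and choose $x\in X\setminus O$ with $H=G_x$ of
least possible dimension. Translating $x$, we can arrange that
$T\subset H$. By the slice theorem \cite[II.5.4]{Bredon}, the orbit of
$x$ has an invariant open neighborhood $N\cong G\times_H Z$ in
$X\setminus O$. The isotropy group of a point of $Z$ is a closed subgroup
of $H$ of dimension at least $\dim H$. As $H$ is connected, it is $H$
itself. Thus $N\cong G/H\times Z$ is a space as in Lemma \ref{orbit}. By
(K1), the exactness of $M$ over $\Q$ and the five lemma, the open set
$O\cup N$ is good. This contradicts maximality.
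\end{proof}

\section{Representations of the Weyl group}\label{Weyl}

Let $S$ be the set of simple reflections and $\ell$ the length function.
We write $W_I$ for the subgroup generated by $I\subset S$. The following
facts are standard \cite[\S\S1.10, 1.12, 5.7]{Humphreys}.
\begin{itemize}
\item[(W1)] If $\beta\in\Phi^+$ and $w\beta\notin\Phi^+$, then
$\ell(ws_\beta)<\ell(w)$. So for a reflection subgroup $U$, a shortest
element of a coset $wU$ lies in $U^\ell$.
\item[(W2)] If $\ell(sw)>\ell(w)$ for all $s\in I$, then $w$ is the
unique shortest element of $W_Iw$.
\item[(W3)] Each orbit of a reflection subgroup $U$ in
$\Lambda\otimes\R$ contains exactly one vector that is dominant for
$\Phi_U^+$. If $\mu$ is dominant for $\Phi^+$, then its stabilizer
$W_\mu$ is generated by the simple reflections that fix $\mu$.
\end{itemize}

\begin{definition}
Let $k$ be $\Z$ or $\Q$. A $k$--basis $B$ of a $k[W]$--module $V$ is
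\textsl{adapted} if, for each $s\in S$, the fixed submodule $V^s$ is
spanned by a subset of $B$.
\end{definition}

Taking intersections, we see that each $V^{W_I}$ is then spanned by the
elements of $B$ that it contains. Likewise, a subset of $B$ which spans a
$k[W]$--submodule is an adapted basis of that submodule.

We let $W$ act on $\Z[W]$ from the left, and regard $\Z[W/U]$ as the
submodule of elements fixed by right multiplication by $U$. Theorem
\ref{main1} needs the next lemma only for the family consisting of the
trivial subgroup, in which case the claim in its proof is just (W2).

\begin{lemma}\label{regular}
If $\W$ has the coset intersection property, then $\Z[W]$ has an adapted
basis which contains a basis of $\Z[W/U]$ for every $U\in\W$.
\end{lemma}

\begin{proof}
Adding the trivial subgroup to $\W$ preserves the hypothesis. For
$w\in W$, the coset intersection property then shows that there is a
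largest group $U_w$ among the $U\in\W$ with $w\in U^\ell$. Put
\[
I(w)=\{s\in S\mid \ell(sw)>\ell(w)\},\qquad
b_w=\sum_{x\in W_{I(w)}\,w\,U_w}x .
\]

We claim that $w$ is the unique shortest element of this double coset.
Let $x$ be a shortest element; by (W1) it lies in $U_w^\ell$, as does
$w$. Take a dominant vector $\lambda$ with stabilizer $W_{I(w)}$. Then
$x^{-1}\lambda$ and $w^{-1}\lambda$ lie in the same $U_w$--orbit and are
both dominant for $\Phi_{U_w}^+$, so they are equal by (W3). Hence
$x\in W_{I(w)}w$, and $x=w$ by (W2).

Thus $b_w$ is $w$ plus a sum of longer elements, and the $b_w$ form a
basis of $\Z[W]$. Let $L$ be either $\Z[W]^s$ with $s\in S$, or
$\Z[W/U]$ with $U\in\W$. Given $0\ne z\in L$, let $w$ be a shortest
element occurring in $z$. In the first case $sw$ also occurs, so
$s\in I(w)$. In the second case all of $wU$ occurs, so $w\in U^\ell$ and
$U\subset U_w$. In both cases $b_w\in L$. Subtracting a multiple of $b_w$
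removes $w$ from $z$ and otherwise changes only the coefficients of
longer elements. Repeating this, we express $z$ in terms of those $b_w$
that lie in $L$.
\end{proof}

\begin{theorem}\label{adapted}
Every $\Q[W]$--module has an adapted basis.
\end{theorem}

\begin{proof}
Let $V$ be finite dimensional. For $I\subset S$ choose
$B_I\subset V^{W_I}$ lifting a basis of
\[
V^{W_I}\Big/\sum_{J\supsetneq I}V^{W_J},
\]
and put $d(V)=\sum_I|B_I|-\dim V$. By downward induction on $I$, the sets
$B_J$ with $J\supset I$ together span $V^{W_I}$. Hence $d(V)\ge0$, and if
$d(V)=0$ then the $B_I$ together form an adapted basis. Conversely, if
$V$ has an adapted basis, then $|B_I|$ is the number of its elements $b$
with $\{s\in S\mid sb=b\}=I$, so $d(V)=0$.

By Lemma \ref{regular} we have $d(\Q[W])=0$. Since $d$ is nonnegative and
additive under direct sums, it vanishes on every summand of $\Q[W]$. So
every irreducible module has an adapted basis, and an arbitrary module is
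a direct sum of these.
\end{proof}

\section{Modules over the representation ring}\label{ring}

For $s\in S$ let $\alpha_s^\vee$ be the corresponding simple coroot. The
group $\pi_1(G)$ is the quotient of $\Hom(\Lambda,\Z)$ by the span of the
$\alpha_s^\vee$ \cite[V.7.1]{BtD}. Since it has no torsion, the
$\alpha_s^\vee$ are part of a basis, and we can choose
$\omega_s\in\Lambda$ with
$\langle\omega_s,\alpha_t^\vee\rangle=\delta_{st}$. This is our only use
of the hypothesis on $\pi_1(G)$.

Let $\Lambda^+$ be the set of dominant weights, and write $\mu\le\lambda$
if $\lambda-\mu$ is a nonnegative combination of positive roots. For
$\lambda\in\Lambda^+$ we have $w\lambda\le\lambda$ for all $w\in W$
\cite[\S1.12]{Humphreys}. Moreover, only finitely many $\mu\in\Lambda^+$
satisfy $\mu\le\lambda$, because then
$|\lambda|^2-|\mu|^2=(\lambda-\mu,\lambda+\mu)\ge0$ for an invariant
inner product. For $\mu\in\Lambda^+$ and $v\in V^{W_\mu}$ we have the
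orbit sums
\[
m_\mu=\sum_{w\in W/W_\mu}e^{w\mu}\in R(G),\qquad
[\mu,v]=\sum_{w\in W/W_\mu}e^{w\mu}\otimes wv\in M(V).
\]
The $m_\mu$ form a $\Z$--basis of $R(G)$.

\begin{theorem}\label{basis}
Let $k$ be $\Z$ or $\Q$, and let $B$ be an adapted basis of a
$k[W]$--module $V$. For $b\in B$ put
\[
\lambda_b=\sum_{s\in S,\ sb\neq b}\omega_s .
\]
Then the elements $[\lambda_b,b]$ form a basis of $M(V)$ over
$R(G)\otimes k$.
\end{theorem}

\begin{proof}
Let $\mu\in\Lambda^+$ and $b\in B$. By (W3), the group $W_\mu$ fixes $b$
if and only if $\langle\mu,\alpha_s^\vee\rangle\ge1$ whenever $sb\ne b$,
that is, if and only if $\mu-\lambda_b\in\Lambda^+$. In particular
$[\lambda_b,b]$ is defined.

An invariant element $\sum e^\mu\otimes v_\mu$ is determined by its
coefficients at the dominant weights, and these are subject only to the
conditions $v_\mu\in V^{W_\mu}$. As $B$ is adapted, $V^{W_\mu}$ is spanned
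by the elements of $B$ that it contains. Therefore the elements
\[
[\nu+\lambda_b,b],\qquad \nu\in\Lambda^+,\ b\in B,
\]
form a $k$--basis of $M(V)$. On the other hand, multiplying out gives
\[
m_\nu\cdot[\lambda_b,b]=[\nu+\lambda_b,b]
+\sum_{\mu\in\Lambda^+,\ \mu<\nu+\lambda_b}[\mu,v_\mu]
\]
for suitable $v_\mu$, since every term of the product other than
$e^{\nu+\lambda_b}\otimes b$ has a strictly lower weight. These relations
are unitriangular, and each dominant weight has finitely many dominant
weights below it. So the products $m_\nu\cdot[\lambda_b,b]$ also form a
$k$--basis of $M(V)$, which is the assertion.
\end{proof}

\begin{example}
For $V=\Z[W]$ we have $M(V)\cong R(T)$. Lemma \ref{regular} and Theorem
\ref{basis} thus recover the theorem of Pittie and Steinberg that $R(T)$
is free of rank $|W|$ over $R(G)$.
\end{example}

\section{Freeness of equivariant $K$-theory}\label{Ktheory}

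\begin{proof}[Proof of Theorem \ref{main1}]
For $q\in\Z/2$ let $V=K^q(X^T)\otimes\Q$. Theorem \ref{fixed} gives
$K_G^q(X)\otimes\Q\cong M(V)$, and Theorems \ref{adapted} and \ref{basis}
give $M(V)\cong R(G)\otimes V$. If $X^T$ is homotopy equivalent to a
finite CW complex, the Chern character identifies $K^*(X^T)\otimes\Q$
with $H^*(X^T;\Q)$, which gives the rank. This applies when $X$ is a
compact $G$--CW complex: it has finitely many cells $G/H\times\D^p$,
where we may take $H\supset T$, and so $X^T$ is a finite $W$--CW complex
with cells $W/W_H\times\D^p$.
\end{proof}

For the integral theorem we apply $M$ to cellular cochains.

\begin{lemma}\label{cochains}
Let $Y=X^T$ have the $W$--CW structure of Theorem \ref{main2}. Then
$M(C^*(Y))\cong R(G)\otimes C^*(Y)$ as complexes of $R(G)$--modules.
\end{lemma}

\begin{proof}
Take the basis of $\Z[W]$ from Lemma \ref{regular}. By Theorem
\ref{basis}, the rule $1\otimes b\mapsto[\lambda_b,b]$ defines an
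isomorphism of $R(G)$--modules
\[
\Theta\colon R(G)\otimes\Z[W]\longrightarrow M(\Z[W]).
\]
For $U\in\W$, the basis elements lying in $\Z[W/U]$ form an adapted basis
of that module. By the same theorem, $\Theta$ carries
$R(G)\otimes\Z[W/U]$ onto $M(\Z[W/U])$.

Send a cochain $c$ on $Y$ to the cochain
$\sigma\mapsto\sum_{w\in W}c(w\sigma)\,w$ on $K$. This is a
$W$--equivariant cochain map $C^*(Y)\to C^*(K;\Z[W])$. Each orbit of
cells of $Y$ contains exactly one cell of $K$, so the map identifies
$C^*(Y)$ with the subcomplex of cochains whose value on each $\sigma$
lies in $\Z[W/W_\sigma]$. Applying $\Theta$ to the coefficients gives an
isomorphism of complexes
\[
C^*(K;R(G)\otimes\Z[W])\longrightarrow C^*(K;M(\Z[W])).
\]
Since every $W_\sigma$ belongs to $\W$, it carries $R(G)\otimes C^*(Y)$
onto $M(C^*(Y))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $Y=X^T$, and let $n$ be the rank of $H^*(Y;\Z)$. The finite skeletal
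filtration of $X$ gives a spectral sequence of $R(G)$--modules
\[
E_1^{p,q}=K_G^{p+q}(X^p\setminus X^{p-1})\Longrightarrow K_G^{p+q}(X),
\qquad q\in\Z/2 .
\]
Give $Y$ the cell structure induced from $X$. By Lemma \ref{orbit} with
$Z=\R^p$, the map $\rho$ identifies $E_1^{p,q}$ with
$M(K^{p+q}(Y^p\setminus Y^{p-1}))$, and it commutes with the connecting
maps that define $d_1$. Hence $E_1^{*,1}=0$ and $E_1^{*,0}$ is the
complex $M(C^*(Y))$. By equivariant cellular approximation, a change of
$W$--CW structure alters $C^*(Y)$ only by an equivariant chain homotopy
equivalence. We may therefore use Lemma \ref{cochains} to compute
\[
E_2\cong R(G)\otimes H^*(Y;\Z),
\]
which is free of rank $n$.

We finish by counting ranks, as in \cite{AG}. Here the rank of a module
is its dimension after tensoring with the fraction field of the domain
$R(G)$. By Theorem \ref{main1}, $E_\infty$ has rank $n$. If some $d_r$
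with $r\ge2$ were nonzero, the image of the first one would be a nonzero
submodule of the free module $E_r=E_2$. It would have positive rank, and
$E_\infty$ would have rank less than $n$. So $E_\infty=E_2$. Thus
$K_G^*(X)$ has a finite filtration with free quotients of total rank $n$,
and it is free of rank $n$.
\end{proof}

\begin{example}
Let $G=SU(2)$ act by conjugation on $X=\Hom(\Z^n,G)$. Each isotropy group
is $G$ or a maximal torus, and $X^T=T^n$. The reflection acts on
$K^q(T^n)\otimes\Q$ by $(-1)^q$, so any basis is adapted, with
$\lambda_b=0$ for $q=0$ and $\lambda_b=\omega$ for $q=1$. Restriction to
$T^n$ therefore identifies $K_G^0(X)\otimes\Q$ and $K_G^1(X)\otimes\Q$
with
\[
R(G)\otimes K^0(T^n)\otimes\Q
\quad\text{and}\quad
(e^{\omega}-e^{-\omega})R(G)\otimes K^1(T^n)\otimes\Q .
\]
\end{example}

\end{document}
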